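\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}

\title{Deterministic Edge-Fault-Tolerant Connectivity Labels\\via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Edge-fault-tolerant connectivity labels} make it possible to decide whether a vertex $s$ can reach a vertex $t$ after a set $F$ of edges fails, given nothing but the labels of $s$, $t$, and the failed edges. Long, Pettie, and Saranurak \cite{LPS26} recently proved that $O(\log^2 n)$-bit labels suffice for any number of failures and can be computed in deterministic polynomial time. Most of their proof is spent on finding a cycle basis in which every edge lies on $O(\log n)$ cycles. They compute a fractional basis by multiplicative weights and then derandomize swap rounding.

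We give a simpler, self-contained proof of their theorem. It finds the basis by \emph{local search}: keep one cycle basis, and exchange one cycle at a time so as to decrease $\sum_e 2^{\gamma_e}$, where $\gamma_e$ counts the basis cycles through $e$. The analysis is one averaging argument on top of Rizzi's bound for weighted cycle bases \cite{Riz09}, whose short proof we include. There is no fractional solution and no rounding.
\end{abstract}

\section{Introduction}

In an \emph{edge-fault-tolerant (EFT) connectivity labeling scheme}, an undirected graph $G=(V,E)$ is preprocessed into bit strings $L(x)$, one for each $x\in V\cup E$. A query names two vertices $s,t$ and a set $F$ of at most $f$ failed edges, and asks whether $G-F$ has an $s$-$t$ path. The query algorithm has no access to $G$. It sees only $L(s)$, $L(t)$, and $L(e)$ for $e\in F$. The goal is to keep the longest label short.

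\paragraph{Labeling Schemes.} Dory and Parter \cite{DP21} gave randomized labels of $O(f+\log n)$ bits using the cycle space, and of $O(\log^3 n)$ bits using graph sketches. Each query is answered correctly with high probability. Deterministic labels came later, first with $\Otilde(f^2)$ bits \cite{IEWM23} and then with $\Otilde(\sqrt f)$ bits \cite{LPS25}. Long, Pettie, and Saranurak \cite{LPS26} removed the dependence on $f$ and obtained $O(\log^2 n)$ bits. They run the cycle-space scheme of \cite{DP21} on a \emph{sparse} cycle basis, meaning one whose \emph{congestion}, the largest number of basis cycles sharing an edge, is $O(\log n)$. The difficulty lies in finding such a basis.

\paragraph{Sparse Cycle Bases.} Freedman and Hastings \cite{FH21} achieved congestion $O(\log^2 n)$, and Knauer \cite{Kna26} proved that $O(\log n)$ is always possible. Knauer starts from Rizzi's theorem \cite{Riz09} that, for any edge weights, some basis has weighted \emph{average} congestion $O(\log n)$. Linear programming duality turns this into a distribution over bases with low expected congestion on each edge. The swap rounding of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ10}, with its Chernoff bound, then extracts one sparse basis. The deterministic algorithm of \cite{LPS26} follows the same route, with multiplicative weights in place of duality and a pessimistic estimator in place of the Chernoff bound.

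The revised version of Knauer's paper records a shortcut due to Cambie \cite[Remark 3.2]{Kna26}: the random construction of \cite{FH21} already supplies a suitable distribution. This argument is randomized, and it still needs swap rounding. Thus every proof we know of first builds a fractional basis and then rounds it.

\begin{center}
\textit{Can a sparse cycle basis be found directly, without passing through a fractional one?}
\end{center}

\paragraph{Our Results.} We show that it can, and so obtain a simpler proof of the main theorem of \cite{LPS26}, with all of its guarantees (Theorem~\ref{thm:labels}). Take any cycle basis, and give an edge weight $2^{\gamma}$ if it lies on $\gamma$ basis cycles. If the total weight exceeds a fixed polynomial in $n$, then the cycles of this basis are on average much heavier than those of Rizzi's basis for the same weights. Exchanging one heavy cycle for a light one lowers the total weight, and we repeat. This observation (Lemma~\ref{lem:swap}) replaces both the multiplicative-weights stage and the rounding stage. It also reproves Knauer's bound for simple graphs, with the explicit value $6\lceil\log_2 n\rceil$. Our proofs use only elementary linear algebra and the convexity of $x\log x$.

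The new part is the local search and its analysis. The labels are those of \cite{DP21,LPS26} up to presentation, and Lemma~\ref{lem:rizzi} and its proof are Rizzi's. Our potential is the pessimistic estimator of \cite{LPS26} evaluated at integral points. Local improvement against an exponential potential is a classical way to reduce congestion, for example in concurrent flows \cite{SM90} and low-degree spanning trees \cite{FR92}. Averaging over Brualdi's exchange bijection \cite{Bru69} is a standard step in local search over matroids; see, e.g., \cite{FW14}.

\section{Preliminaries}

As in \cite{LPS26}, the graph $G=(V,E)$ is simple, with $n$ vertices and $m$ edges. We may assume that it is connected. Otherwise we label each component separately and add the component's name to each label, so that a query can compare the components of $s$ and $t$ and ignore failures elsewhere. We also assume $n\ge3$, as smaller graphs are trivial. Logarithms are binary, and a machine word has $\Theta(\log n)$ bits. For edge weights $w$ and an edge set $X$, let $w(X)=\sum_{e\in X}w_e$.

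\paragraph{The Cycle Space.} We view sets as vectors over $\F_2$, so that their sum $\oplus$ is symmetric difference. For $X\subseteq E$, let $\partial X$ be the set of vertices that have odd degree in $X$. The map $\partial$ is linear. Its kernel $\Zcal$ is the \emph{cycle space}, the members of $\Zcal$ are \emph{cycles}, and a basis of $\Zcal$ is a \emph{cycle basis}. Let $r=\dim\Zcal\le m$.

\paragraph{Short Cycles.} Throughout, we fix
\[
\ell:=2\lceil\log n\rceil\ge4 .
\]
We need the following form of the Moore bound.

\begin{fact}\label{fact:short}
A nonempty simple graph with at most $n$ vertices and minimum degree at least $3$ contains a simple cycle with at most $\ell$ edges.
\end{fact}
\begin{proof}
From a fixed vertex there are at least $3\cdot2^{\ell/2-1}>n$ non-backtracking walks of length $\ell/2$, so two of them end at the same vertex. In a forest, a non-backtracking walk is determined by its ends. Hence the union of these two walks, which has at most $\ell$ edges, is not a forest.
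\end{proof}

\section{The Labeling Scheme}

Our goal is the following statement, which is Theorem 3.1 of \cite{LPS26}.

\begin{theorem}\label{thm:labels}
There are two deterministic algorithms with the following guarantees.
\begin{itemize}
\item The preprocessing algorithm takes an undirected graph $G=(V,E)$ and, in polynomial time, assigns an $O(\log^2 n)$-bit label $L(x)$ to every $x\in V\cup E$.
\item For all $s,t\in V$ and all $F\subseteq E$, the query algorithm takes $L(s)$, $L(t)$, and $\{L(e)\mid e\in F\}$, and decides in $O(|F|^3\log n)$ time whether $s$ and $t$ are connected in $G-F$.
\end{itemize}
\end{theorem}

For a cycle basis $\Bcal$, let $\gamma_e(\Bcal)$ be the number of its cycles that contain $e$, so that its congestion is $\max_e\gamma_e(\Bcal)$. This section derives Theorem~\ref{thm:labels} from the next theorem, which is proved in Section~\ref{sec:basis}.

\begin{theorem}\label{thm:basis}
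A cycle basis of $G$ with congestion at most $6\lceil\log n\rceil$ can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Connectivity as a Span Test}

Dory and Parter \cite{DP21} answer a query by solving a linear system for a cut inside $F$. We use the dual form of their test, which can be verified without reference to cuts.

\begin{lemma}\label{lem:span}
Let $\Bcal$ be a cycle basis, and let $P\subseteq E$ satisfy $\partial P=\{s\}\oplus\{t\}$. Then $s$ and $t$ are connected in $G-F$ if and only if $P\cap F$ lies in the span of $\{C\cap F\mid C\in\Bcal\}$.
\end{lemma}
\begin{proof}
The map $X\mapsto X\cap F$ is linear, so the span in question is $\{Z\cap F\mid Z\in\Zcal\}$. If $Q$ is an $s$-$t$ path in $G-F$, then $Z=P\oplus Q$ is a cycle with $Z\cap F=P\cap F$. Conversely, suppose a cycle $Z$ has $Z\cap F=P\cap F$. Then $Q=P\oplus Z$ avoids $F$, and $\partial Q=\{s\}\oplus\{t\}$. Every component of $(V,Q)$ has an even number of odd-degree vertices, so the component of $s$ contains $t$.
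\end{proof}

\subsection{Labels and Queries}

\paragraph{Preprocessing.} Compute the basis $\Bcal$ of Theorem~\ref{thm:basis} and number its cycles. Traverse a spanning tree depth-first. This gives a walk $v_0,e_1,v_1,\dots,e_{2n-2},v_{2n-2}$ that visits every vertex and uses each edge at most twice.
\begin{itemize}
\item The label of a vertex $v$ is one index $i$ with $v_i=v$.
\item The label of an edge $e$ holds its name, the at most two indices $j$ with $e_j=e$, and the numbers of the cycles of $\Bcal$ through $e$, in increasing order.
\end{itemize}
All of this takes deterministic polynomial time. Each label consists of $O(\log n)$ integers of $O(\log n)$ bits.

\paragraph{Queries.} By symmetry, suppose $L(s)=a\le b=L(t)$. Let $P=\{e_{a+1}\}\oplus\dots\oplus\{e_b\}$, so that $\partial P$ telescopes to $\{s\}\oplus\{t\}$. An edge belongs to $P$ exactly when an odd number of its indices $j$ satisfy $a<j\le b$. Thus the labels reveal $P\cap F$.

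The failed edges whose lists contain the number of a cycle $C$ are exactly those in $C\cap F$. Merging the $|F|$ sorted lists therefore produces all nonzero vectors $C\cap F$ with $C\in\Bcal$. There are $O(|F|\log n)$ of them, and the merge takes $O(|F|^2\log n)$ time. We then perform the test of Lemma~\ref{lem:span} by Gaussian elimination in $\F_2^F$. This costs $O(|F|^2)$ time per vector, and $O(|F|^3\log n)$ time in total. Theorem~\ref{thm:labels} follows.

\section{Sparse Cycle Bases by Local Search}\label{sec:basis}

The proof of Theorem~\ref{thm:basis} has two steps.
\begin{enumerate}
\item For any edge weights, we can find a cycle basis of small total weight (Section~\ref{sec:light}).
\item With exponential weights, this light basis contains a cycle that improves our current basis, unless the current basis is already sparse (Section~\ref{sec:search}).
\end{enumerate}

\subsection{Cycle Bases of Small Total Weight}\label{sec:light}

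We include the proof of Rizzi's bound for completeness; see also \cite[Theorem 4.4]{KLM09}.

\begin{lemma}[Rizzi \cite{Riz09}]\label{lem:rizzi}
Given a simple graph $H$ with at most $n$ vertices and nonnegative integer edge weights $w$, one can compute in deterministic polynomial time a cycle basis $\Acal$ of $H$ with
\[
\sum_{D\in\Acal}w(D)\le\ell\cdot w(E(H)).
\]
\end{lemma}
\begin{proof}
We use induction on the number of edges. If there are none, take $\Acal=\emptyset$.

\medskip
\noindent\underline{Case 1.} $H$ has a simple cycle $D$ with at most $\ell$ edges. Let $e$ be a heaviest edge of $D$, so $w(D)\le\ell w_e$. By induction, $H-e$ has a cycle basis of total weight at most $\ell\,(w(E(H))-w_e)$. Add $D$ to it. The result is independent because only $D$ contains $e$. It spans because, for every cycle $Z$ of $H$, either $Z$ or $Z\oplus D$ avoids $e$. Its total weight is at most $\ell\cdot w(E(H))$.

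\medskip
\noindent\underline{Case 2.} $H$ has no such cycle. Applying Fact~\ref{fact:short} to the non-isolated vertices gives a vertex $v$ of degree $1$ or $2$. If $v$ has degree $1$, its edge is in no cycle, so we delete that edge and apply induction. Otherwise $v$ has two neighbors $u,u'$, which are nonadjacent since $H$ has no triangle. Replace $uv$ and $vu'$ by one edge $uu'$ of weight $w_{uv}+w_{vu'}$. The new graph is simple, has one edge fewer, and has the same total weight. Every cycle of $H$ uses both old edges or neither, so the replacement is a weight-preserving isomorphism of cycle spaces. Apply induction and map the basis back.

\medskip
Each step removes an edge, and a shortest cycle can be found by breadth-first search from every vertex. Hence the recursion runs in polynomial time.
\end{proof}

\subsection{Local Search: Proof of Theorem~\ref{thm:basis}}\label{sec:search}

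\paragraph{The Algorithm.} The potential of a cycle basis $\Bcal$ is
\[
\Phi(\Bcal):=\sum_{e\in E}2^{\gamma_e(\Bcal)}.
\]
We write $\Bcal-C+D$ for $(\Bcal\setminus\{C\})\cup\{D\}$. Algorithm~\ref{alg:search} performs such exchanges until the potential is polynomial in $n$.

\begin{algorithm}[H]
\caption{Local Search}\label{alg:search}
\begin{algorithmic}[1]
\State $\Bcal\gets$ any cycle basis of $G$
\While{$\Phi(\Bcal)>4^{\ell+1}m$}
  \State $\Acal\gets$ the basis given by Lemma~\ref{lem:rizzi} for $G$ with weights $w_e=2^{\gamma_e(\Bcal)}$
  \State $\Bcal\gets$ a cycle basis of least potential among those of the form $\Bcal-C+D$ with $C\in\Bcal$, $D\in\Acal$
\EndWhile
\State \Return $\Bcal$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:swap}
In every iteration there are $C\in\Bcal$ and $D\in\Acal$ such that $\Bcal-C+D$ is a cycle basis and
\[
\Phi(\Bcal-C+D)\le(1-1/r)\,\Phi(\Bcal).
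\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(\Bcal)=w(E)$. Since $\Phi>m$, we have $r\ge1$. Let $\Bcal=\{C_1,\dots,C_r\}$ and $\Acal=\{D_1,\dots,D_r\}$. The matrix expressing $\Acal$ in the basis $\Bcal$ is invertible, so some term in the permutation expansion of its determinant is nonzero. After renumbering $\Acal$, we may therefore assume that $C_i$ appears in the expansion of $D_i$ for every $i$. Then each $\Bcal_i:=\Bcal-C_i+D_i$ is a cycle basis.

Removing $C_i$ halves the terms of the potential that belong to its edges, which saves $w(C_i)/2$. Inserting $D_i$ then doubles the terms that belong to its edges, which costs at most $w(D_i)$. Hence
\begin{equation}\label{eq:swap}
\Phi(\Bcal_i)\le\Phi-\tfrac12\,w(C_i)+w(D_i).
\end{equation}
Lemma~\ref{lem:rizzi} gives $\sum_i w(D_i)\le\ell\,\Phi$. On the other hand,
\[
\sum_i w(C_i)=\sum_{e\in E}w_e\,\gamma_e(\Bcal)=\sum_{e\in E}w_e\log w_e\ \ge\ \Phi\log\frac{\Phi}{m}\ \ge\ (2\ell+2)\,\Phi,
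\]
by the convexity of $x\log x$ and then by the loop condition. Summing \eqref{eq:swap} over $i$ yields
\[
\sum_i\Phi(\Bcal_i)\le r\,\Phi-(\ell+1)\,\Phi+\ell\,\Phi=(r-1)\,\Phi ,
\]
so some $\Bcal_i$ has potential at most $(1-1/r)\,\Phi$.
\end{proof}

\paragraph{Running Time.} Every cycle basis satisfies $m\le\Phi(\Bcal)\le2^r m$. By Lemma~\ref{lem:swap}, any $r$ consecutive iterations at least halve the potential, so there are at most $r^2\le m^2$ iterations. An iteration calls Lemma~\ref{lem:rizzi} once and checks $r^2$ candidates by Gaussian elimination. All weights and potentials are $O(m)$-bit integers. The algorithm thus runs in deterministic polynomial time.

\paragraph{Congestion.} At termination, every edge $e$ has $2^{\gamma_e(\Bcal)}\le\Phi(\Bcal)\le4^{\ell+1}m$. Since $m<n^2/2$,
\[
\gamma_e(\Bcal)\le2\ell+2+\log m<6\lceil\log n\rceil+1 .
\]
As $\gamma_e(\Bcal)$ is an integer, this proves Theorem~\ref{thm:basis}, and with it Theorem~\ref{thm:labels}. \qed

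\section*{AI Disclosure}

This paper, including the local-search argument, was produced by an AI model (Claude). It has not been refereed or formally verified.

\end{document}
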